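\documentclass[draftcls,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Css}{C_{\text{SS}}}
\newcommand{\Csd}{C_{\text{SD}}}

\begin{document}
\title{On the Subspace Coding Capacity of Linear Operator Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear operator channel (LOC) multiplies a $T\times M$ input matrix over a field of order $q$ by a random matrix that neither end observes. Its subspace coding capacity is the maximum of a non-concave function, and has been known only for special distributions of the random matrix.

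We show that, for every distribution and all matrix sizes, this capacity is within $c/q$ of the value of an explicit concave program, where $c$ is an absolute constant. The order $1/q$ is optimal. When $T>2M$, the error is at most $4q^{-(T-2M+1)}$.

For large $T$ we obtain formulas for the subspace coding capacity and the Shannon capacity of every LOC, with error $O(q^{-T})$. For regular LOCs the error in the former is $O(q^{-2T})$. Both orders are optimal. These formulas correct and extend a theorem of Yang, Ho, Meng, Yang and Yeung.
\end{abstract}

\section{Introduction}

Fix a finite field $\F$ of order $q$. In a \emph{linear operator channel (LOC)}, the transmitter chooses $X\in\F^{T\times M}$ and the receiver observes
\[
 Y=XH .
\]
The $M\times N$ \emph{transformation matrix} $H$ is drawn afresh at each use, independently of $X$. Both ends know its distribution but not its instances. The number $T$ is the \emph{inaction period}, or packet length.

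LOCs describe networks that use linear network coding, with the packets as the columns of $X$ and $Y$. The column space $\spn{Y}$ always lies in $\spn{X}$, which suggests encoding and decoding with column spaces alone \cite{kk}. The best rate of such \emph{subspace coding} is
\[
 \Css=\max_{p_X} I(\spn{X};\spn{Y}),
\]
and it is at most the Shannon capacity $C=\max_{p_X}I(X;Y)$. This paper studies $\Css$ for an arbitrary distribution of $H$. Logarithms are natural, and rates are not normalized by $T\ln q$.

\subsection{Some Related Works}

Silva, Kschischang and K\"otter \cite{skk} treated a uniformly distributed invertible $H$. Jafari Siavoshani \emph{et al.} \cite{jafari} treated an $H$ with independent uniform entries. N\'obrega, Silva and Uch\^oa-Filho \cite{nobrega} treated every $H$ that is uniform given its rank. In these cases $\Css=C$, and only the distribution of the input rank has to be optimized.

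General LOCs were studied by Yang, Ho, Meng, Yang and Yeung \cite{source}. Let $R=\rk(H)$, and let $\binom{T}{s}_q$ be the Gaussian binomial. For $T\ge M$ they proved
\begin{equation}\label{eq:old}
 \E\ln\frac{\binom{T}{R}_q}{\binom{M}{R}_q}\le \Css\le C\le T\,\E[R]\ln q .
\end{equation}
They call $H$ \emph{regular} if $R$ takes each of the values $0,\dots,M$ with positive probability. Their Theorem~5 asserts that the first inequality in \eqref{eq:old} is an equality for regular $H$ and large $T$. The proof rests on a symmetrization of the input \cite[Theorem~3]{source}, which needs $I(\spn{X};\spn{Y})$ to be concave in $p_X$.

Yang, Ho, Meng and Yang \cite{journal} later pointed out that this function is not concave. They retained the rate of symmetrized inputs as a lower bound, and showed that it is tight for LOCs with a unique subspace degradation. They also gave general bounds on $C$, an upper bound on $\Css$ for row-space-symmetric LOCs, and conditions for $\Css=C$ within these two classes. To our knowledge this is the strongest earlier work. It leaves $\Css$ undetermined in general, even for large $T$.

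\subsection{Summary of Our Work}

Let $\Csd=\max_{p_X}I(X;\spn{Y})$ be the capacity when only the receiver is restricted to subspaces. This is the value of a concave program whose size does not grow with $T$ once $T\ge M$. Our main result (Theorems~\ref{the:main} and~\ref{the:sharp}) is that
\[
 \Csd-c/q\le \Css\le \Csd
\]
for all $H,T,M,N$ and $q$, and that the order $1/q$ cannot be improved. In particular, the range $T\le M$ is covered.

For large $T$ we evaluate both $\Css$ and $C$ for every $H$ (Theorem~\ref{the:long}). For regular $H$ the result is (Theorem~\ref{the:regular})
\[
 \Css=\E\ln\binom{T}{R}_q-\ent(\spn{H}\mid R)-O(q^{-2T}),
\]
where $\ent$ denotes entropy. Thus the lower bound in \eqref{eq:old} is asymptotically tight for regular $H$ only when $\spn{H}$ is uniform given its dimension. For independent packet losses it is too small by an amount of order $M^2\ln q$. We also characterize when $C-\Css\to0$, provided that $H$ can have rank $M$.

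Our proofs round an optimal input for $\Csd$ to one that uses a single matrix for each column space. They use the counting argument behind the Shapley--Folkman lemma \cite{starr}, a pairing like that in Walker's alias method \cite{walker}, and the iterated rounding of Beck and Fiala \cite{bf} and Karp \emph{et al.} \cite{karp}. The $\alpha$-type inputs, and the idea of lowering the input rank with a random matrix, come from \cite{source}.

\subsection{Organization}

Notation and standard facts are collected in \S\ref{sec:pre}. The main theorem is stated in \S\ref{sec:main} and proved in \S\ref{sec:simple}. Large $T$ is treated in \S\ref{sec:long}. The examples in \S\ref{sec:ex} show that the error terms are needed, and \S\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

The row space of a matrix $\bX$ is written $\spn{\bX^\top}$. Let $\chi^m_r=\prod_{i=0}^{r-1}(q^m-q^i)$ be the number of $m\times r$ matrices of rank $r$, so that $\binom{m}{r}_q=\chi^m_r/\chi^r_r$. We use the standard estimates $\chi^r_r>q^{r^2}/4$ and $q^{r(m-r)}\le\binom{m}{r}_q\le4q^{r(m-r)}$. Put
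\[
 n_s=\binom{T}{s}_q,\qquad n_{<r}=\sum_{s<r}n_s .
\]
Since $n_{s-1}/n_s=(q^s-1)/(q^{T-s+1}-1)$, we have
\begin{equation}\label{eq:ratio}
 n_s\le q^{T-2s+2}n_{s-1}\quad(1\le s\le T).
\end{equation}
For $2r\le T$ the same identity gives $n_{r-j}\le q^{-j(T-2r+j)}n_r$, and hence
\begin{equation}\label{eq:tail}
 n_{<r}\le\tfrac87\,q^{-(T-2r+1)}n_r .
\end{equation}
A uniformly random $r\times T$ matrix maps a fixed $s$-dimensional subspace of $\F^T$ onto a subspace of dimension $k$ with probability
\begin{equation}\label{eq:drop0}
 \tbinom{s}{k}_q\,\chi^r_k\,q^{-rs}\le4q^{-(r-k)(s-k)} .
\end{equation}

For nonnegative functions $P,\nu$ on a finite set, let $|P|=\sum P$ and $D(P\|\nu)=\sum P\ln(P/\nu)$. With $\phi(x)=x\ln x-x+1\ge0$, define
\[
 D_\phi(P\|\nu)=\sum\nu\,\phi(P/\nu)=D(P\|\nu)-|P|+|\nu| .
\]
Consider a discrete memoryless channel with output laws $P_x$. Let $p$ be an input probability mass function (PMF), with output $P_p$. For every positive $\nu$, the mutual information satisfies
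\begin{equation}\label{eq:dual}
 I(p)=\sum_xp(x)D(P_x\|\nu)-D(P_p\|\nu)\le\max_xD(P_x\|\nu)+\ln|\nu| .
\end{equation}
All optimal inputs have the same output $\nu^*$, and $D(P_x\|\nu^*)$ is at most the capacity for every $x$ \cite[\S4.5]{gallager}.

We also use a basic fact of linear programming. At a vertex of a polytope $\{z\ge0:Az=b\}$, the columns of $A$ with $z_i>0$ are linearly independent. So a linear function has a minimizer with at most as many nonzero coordinates as there are equations.

Implied constants are absolute, except in \S\ref{sec:long} and \S\ref{sec:parity}, where they may depend on $q$ and $H$ but not on $T$.

\section{Subspace Coding and Subspace Decoding}\label{sec:main}

\subsection{Formulations}

Let $W=\spn{H}$, so that $\spn{\bX H}=\bX W$. Let $P_{\bX}$ be the law of this random subspace. A \emph{weighting} is a nonnegative function $p$ on $\F^{T\times M}$, and its output is $P_p=\sum_{\bX}p(\bX)P_{\bX}$. A subspace $U$ \emph{carries} the matrices $\bX$ with $\spn{\bX}=U$ and $p(\bX)>0$. The weight of $U$ is their total weight. For a PMF $p$ we write $I(p)=I(X;\spn{Y})$.

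\begin{definition}
A weighting is \emph{simple} if each subspace carries at most one matrix.
\end{definition}

As in \cite{source}, a PMF is \emph{$\alpha$-type} if it is invariant under left multiplication by invertible matrices. Equivalently, it is uniform given the row space.

\begin{proposition}\label{prop:form}
We have $\Css=\max_{p\text{ simple}}I(p)\le\Csd\le C$. With $S=\dim XW$,
\begin{equation}\label{eq:program}
 \Csd=\max_{p_X}\big\{\ent(S)+\E\ln n_S-\ent(XW\mid X)\big\}.
\end{equation}
The expression in braces is a concave function of the law of $\spn{X^\top}$ alone, and it equals $I(p_X)$ when $p_X$ is $\alpha$-type.
\end{proposition}
\begin{IEEEproof}
For a fixed law of $\spn{X}$, the function $I(\spn{X};\spn{Y})$ is convex in $P_{X|\spn{X}}$. It is therefore maximized by a deterministic $P_{X|\spn{X}}$, that is, by a simple input. For such an input it equals $I(p)$.

Next, $\ent(XW)\le\ent(S)+\E\ln n_S$. Equality holds for $\alpha$-type inputs, because $XW$ is then uniform given its dimension. Multiplying $X$ on the left by an independent uniform invertible matrix makes it $\alpha$-type, and changes no term in the braces. The first term is concave in the input law and the others are linear.
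\end{IEEEproof}

\subsection{The Gap between the Two Capacities}

\begin{theorem}\label{the:main}
There is an absolute constant $c$ such that every LOC satisfies
\[
 0\le\Csd-\Css\le c/q .
\]
If $T>2M$, then also $\Csd-\Css\le4q^{-(T-2M+1)}$.
\end{theorem}
\begin{IEEEproof}
See \S\ref{sec:mainproof}.
\end{IEEEproof}

\begin{theorem}\label{the:sharp}
There is an absolute constant $c'>0$ such that, over every finite field, some LOC has $\Csd-\Css\ge c'/q$.
\end{theorem}
\begin{IEEEproof}
See \S\ref{sec:worst}.
\end{IEEEproof}

\section{Approximation by Simple Inputs}\label{sec:simple}

Let $\nu^*$ be the optimal output for $\Csd$. Define the \emph{deficit} $\Delta(\bX)=\Csd-D(P_{\bX}\|\nu^*)\ge0$, and put $\Delta(p)=\sum p(\bX)\Delta(\bX)$. By \eqref{eq:dual}, every PMF $p$ satisfies
\begin{equation}\label{eq:gap}
 \Csd-I(p)=\Delta(p)+D(P_p\|\nu^*).
\end{equation}
Write $p'\preceq p$ if $P_{p'}\le P_p$ pointwise and $\Delta(p')\le\Delta(p)$. This holds, for instance, when $p'$ is obtained from $p$ by deleting weight.

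\subsection{Rounding an Input}

The first lemma reduces our task to finding a simple weighting of total weight close to one. The lemmas of this section are proved in \S\ref{sec:proofs}.

\begin{lemma}\label{lm:thin}
Let $Q$ be a PMF and let $p\preceq Q$ be simple, with $|p|=t>0$. Then
\[
 \Csd-\Css\le\frac2t\big(\Csd-I(Q)+1-t\big).
\]
If $I(Q)=\Csd$, then also $\Csd-\Css\le\ln(1/t)$.
\end{lemma}

\begin{lemma}\label{lm:round}
Let $p$ be a weighting of matrices of rank $r$ in which every subspace has weight at most $w$. There is a simple weighting $p'\preceq p$ of matrices of rank $r$ with $|p'|\ge|p|-2wn_{<r}$.
\end{lemma}

By \eqref{eq:tail}, Lemma~\ref{lm:round} is useful for $r\le T/2$. When $T=2m-1$ we also need rank $m$. This rank requires another argument, because $n_m=n_{m-1}$. Put
\[
 a(\bX)=\Pr\{\dim\bX W=\rk\bX\},\qquad b(\bX)=\Pr\{\dim\bX W=\rk\bX-1\}.
\]
For an input $Q$, let $Q_r$ be the probability of input rank $r$, and let $\pi_s$ be the probability of output dimension $s$.

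\begin{lemma}\label{lm:odd}
Let $T=2m-1\ge3$ and $q\ge9$. Let $Q$ be an $\alpha$-type input supported on ranks at most $m$. Suppose that each matrix of rank $m$ in its support satisfies
\begin{equation}\label{eq:slack}
 b(\bX)\,\pi_m<\tfrac38\,a(\bX)\,\pi_{m-1}.
\end{equation}
Then there is a weighting $p\preceq Q$, supported on ranks at most $m$, with $|p|\ge1-O(1/q)$ and the following properties. Each $m$-dimensional subspace carries at most one matrix, and each subspace of dimension $r<m$ has weight at most $2Q_r/n_r$.
\end{lemma}

\subsection{Reducing the Input Rank}

The next lemma shows that these ranks suffice, and that \eqref{eq:slack} can be arranged.

\begin{lemma}\label{lm:reduce}
Fix a sufficiently large absolute constant $q_0$, and let $T\ge2$. Put $m=\lceil T/2\rceil$ if $q\ge q_0$, and $m=\lfloor T/2\rfloor-1$ otherwise. There is an $\alpha$-type input $Q$, supported on ranks at most $m$, with $I(Q)\ge\Csd-O(1/q)$. If $T=2m-1$, it can be chosen to satisfy \eqref{eq:slack}.
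\end{lemma}

\subsection{Proof of Theorem~\ref{the:main}}\label{sec:mainproof}

Suppose first that $T>2M$, and let $Q$ be an optimal $\alpha$-type input for $\Csd$. Apply Lemma~\ref{lm:round} to each rank $r\le M$, with $w=Q_r/n_r$. By \eqref{eq:tail}, we get a simple $p\preceq Q$ with $|p|\ge1-x$, where $x=\frac{16}{7}q^{-(T-2M+1)}\le\frac47$. Lemma~\ref{lm:thin} bounds the gap by $-\ln(1-x)\le\frac74x$. This is the second assertion.

If $T=1$, there are only two output subspaces. Each $P_{\bX}$ is a mixture of the law for the zero matrix and the law for a matrix that maximizes $\Pr\{\bX W\ne0\}$. These two inputs achieve $\Csd$, so $\Css=\Csd$.

If $T\ge2$, take $Q$ from Lemma~\ref{lm:reduce}. When $T=2m-1$, first apply Lemma~\ref{lm:odd}. Then apply Lemma~\ref{lm:round} to each rank $r\le\min\{m,T/2\}$. By \eqref{eq:tail}, the result is a simple $p\preceq Q$ with $|p|\ge1-O(1/q)$. Moreover $|p|\ge1/2$. For $q\ge q_0$ this holds because $q_0$ is large, and for $q<q_0$ the loss is at most $\frac{16}{7}q^{-3}$. Lemma~\ref{lm:thin} completes the proof. \hfill\IEEEQED

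\subsection{Proofs}\label{sec:proofs}

\begin{IEEEproof}[Proof of Lemma~\ref{lm:thin}]
For $0\le x\le y$ we have $\phi(x)\le2\phi(y)+2(y-x)$. Indeed, by convexity it is enough to check $x=y$ and $x=0$, and the latter case reads $y\ln y\ge-1/2$. Hence
\[
 tD(P_p/t\,\|\,\nu^*)=D_\phi(P_p\|\nu^*)-\phi(t)\le2D(P_Q\|\nu^*)+2(1-t).
\]
Now apply \eqref{eq:gap} to the simple PMF $p/t$ and to $Q$. If $Q$ is optimal, then $\Delta(p)=0$ and $P_p/t\le\nu^*/t$, which gives the second bound.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lm:round}]
For each subspace $U$ of weight $w_U>0$, let $K_U$ be the polytope of weightings $v$ of the matrices with column space $U$ such that
\[
 |v|=w_U,\qquad\sum_{\bX}v(\bX)a(\bX)=P_p(U).
\]
A vertex of $K_U$ uses either one matrix, or two matrices whose values of $a$ satisfy $a_1<P_p(U)/w_U<a_2$.

We first reduce to two matrices per subspace. The part of $p$ on $U$ is a convex combination of vertices of $K_U$. Regard all the coefficients of these combinations as variables. Require that they sum to one for each $U$, and that the output at each of the $n_{<r}$ subspaces of dimension less than $r$ be unchanged. The output at dimension $r$ is then unchanged as well. Minimize $\Delta$ under these constraints.

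Some minimizer has at most $n_{<r}$ more nonzero coefficients than there are subspaces $U$. Each $U$ needs at least one, so at most $n_{<r}$ subspaces use more than one vertex. Delete all weight on them. We obtain $p_1\preceq p$ with $|p_1|\ge|p|-wn_{<r}$.

Let $\mathcal U$ be the set of subspaces that carry two matrices in $p_1$. Vary the weights of these matrices so as to minimize $\Delta$ while keeping the output $P_{p_1}$. There are $|\mathcal U|+n_{<r}$ equations, and they preserve the total weight. Each $U\in\mathcal U$ has $P_{p_1}(U)>0$, so it keeps at least one matrix. Thus, for some minimizer, at most $n_{<r}$ subspaces keep both.

On each of these, delete the matrix with the larger value $a_2$. Its weight is at most $P_p(U)/a_2\le w$. The result is simple, and the further loss is at most $wn_{<r}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lm:odd}]
We may assume $Q_m>0$. Then $\pi_m,\pi_{m-1}>0$ by \eqref{eq:slack}. Write $n=n_m=n_{m-1}$, $\nu_m=\pi_m/n$ and $\nu_{m-1}=\pi_{m-1}/n$. For each $\bX$ of rank $m$ in the support of $Q$, put
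\[
 w_{\bX}=\frac{(1+1/q)\nu_m}{a(\bX)+\pi_m/q},\qquad z_{\bX}=\frac{Q(\bX)}{w_{\bX}} .
\]
By \eqref{eq:slack} and $q\ge9$,
\begin{equation}\label{eq:w}
 w_{\bX}\le\frac{q+1}{n},\qquad w_{\bX}a(\bX)\le(1+1/q)\nu_m,\qquad w_{\bX}b(\bX)\le\tau:=\tfrac5{12}\nu_{m-1}.
\end{equation}
Group these matrices by column space. In each group $\sum Q(\bX)a(\bX)=\nu_m$ and $\sum Q(\bX)\le1/n$, so $\sum z_{\bX}\le1$. Add to each group a dummy coordinate with $w=0$, to make the sum equal to one.

For $\dim V=m-1$, define the load $L_V(z)=\sum z_{\bX}w_{\bX}P_{\bX}(V)$. By symmetry all loads have the same initial value $L$, and \eqref{eq:slack} gives $L\le\frac38\nu_{m-1}$. Define
\[
 p^z(\bX)=\begin{cases}z_{\bX}w_{\bX}&\rk\bX=m,\\[2pt]
 Q(\bX)\,\dfrac{\nu_{m-1}-L_{\spn{\bX}}(z)}{\nu_{m-1}-L}&\rk\bX=m-1,\\[6pt]
 Q(\bX)&\rk\bX<m-1.\end{cases}
\]
This is affine in $z$ and initially equals $Q$. Its output at every $(m-1)$-dimensional subspace is $\nu_{m-1}$, whatever $z$ is. We shall move $z$ while preserving $k=n_{<m-1}+2$ affine quantities: $|p^z|$, $\Delta(p^z)$, and the outputs at subspaces of dimension less than $m-1$.

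Coordinates equal to $0$ or $1$ are frozen. Suppose that $f$ coordinates are fractional and that they lie in $u$ groups, so $f\ge2u$. Let
\[
 s_V=\sum_{\bX\text{ fractional}}(1-z_{\bX})w_{\bX}P_{\bX}(V).
\]
\emph{Release} $V$ permanently as soon as $s_V\le\frac32\tau$. By \eqref{eq:w}, $\sum_Vs_V\le\tau(f-u)$. So at most $\frac23(f-u)$ subspaces $V$ are unreleased.

If $f-u>3k$, then the $u$ group sums, the unreleased loads and the $k$ quantities impose fewer than $f$ equations. We can therefore move the fractional coordinates, keeping all of these fixed, until one more coordinate is frozen. Repeat this until $f-u\le3k$. At that point $u\le3k$.

Each load equals $L$ until its subspace is released, and $L_V+s_V$ never increases. Hence $L_V\le L+\frac32\tau\le\nu_{m-1}$ throughout. So $p^z\ge0$, and the weights of rank $m-1$ have grown by a factor of at most $8/5$.

Delete the rank-$m$ matrices in the $u$ remaining fractional groups. By \eqref{eq:tail}, $k\le3n_{<m-1}=O(n/q^2)$. By \eqref{eq:w}, the deleted weight is therefore $O(1/q)$. The output at each $m$-dimensional subspace is at most $(1+1/q)\nu_m$. Dividing all weights by $1+1/q$ gives the required $p$.
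\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lm:reduce}]
We first solve an idealized problem in which large output dimensions are truncated. We then realize its solution by random projections.

\emph{Step 1: truncation.} A \emph{letter} is a pair $\ell=(\bX,r)$, where $r=m$, or $r\in\{m-1,m\}$ if $T=2m-1$. In all cases $-1\le T-2r\le3$. Put
\[
 V=\bX W,\quad S=\dim V,\quad\bar S=\min\{S,r\},\quad h(\ell)=\ent_\ell(\bar S)+\ent_\ell(V\mid S),
\]
where the subscript indicates that $\ell$ is fixed. For a random letter independent of $W$, define
\[
 \bar F=\ent(\bar S)+\E\ln n_{\bar S}-\E h(\ell)=I(\ell;\bar S)+\E\ln n_{\bar S}-\ent(V\mid S,\ell).
\]
Let $\mu$ be a distribution of $\ell$ that maximizes $\bar F$, and let $\bar\pi$ be the resulting law of $\bar S$.

For comparison, use an optimal input $X$ in \eqref{eq:program} together with $r=m$. Since $I(X;S)\le I(X;\bar S)+\ent(S\mid\bar S)$, this choice gives
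\begin{equation}\label{eq:trunc}
 \Csd-\bar F(\mu)\le\ent(S\mid\bar S)+\E\ln\frac{n_S}{n_{\bar S}}\le\ln\sum_{s\ge m}\frac{n_s}{n_m}=O(1/q).
\end{equation}
For $q\ge q_0$, the last estimate follows from \eqref{eq:tail} and $n_s=n_{T-s}$. For $q<q_0$, we have $n_s/n_m\le4q^{9/4-(s-T/2)^2}$, so the logarithm is bounded by an absolute constant.

\emph{Step 2: an optimality condition.} Suppose $T=2m-1$. Let $(\bX,m)$ be in the support of $\mu$, and put $\bar a=\Pr\{S\ge m\}$ and $\bar b=\Pr\{S=m-1\}$ for this letter. If $\bar a=0$, we replace the letter by $(\bX,m-1)$, which changes nothing. So assume $\bar a>0$.

Move a little probability from $(\bX,m)$ to $(\bX,m-1)$. This cannot increase $\bar F$. Since $n_m=n_{m-1}$, differentiating gives
\[
 \bar a\ln\rho\ge\bar a\ln\frac{\bar a+\bar b}{\bar a}+\bar b\ln\frac{\bar a+\bar b}{\bar b},\qquad\text{where }\rho=\frac{\bar\pi_{m-1}}{\bar\pi_m}.
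\]
With $x=\bar b/\bar a$, this reads $\rho\ge(1+x)(1+1/x)^x$, where the right side is $1$ at $x=0$. Since $(1+1/x)^{1+x}\ge e$, we obtain
\begin{equation}\label{eq:kkt}
 \rho\ge1,\qquad\bar b/\bar a\le\rho/e .
\end{equation}

\emph{Step 3: projection.} Fix a letter $(\bX,r)$ in the support of $\mu$. For an $r\times T$ matrix $\Pi$, put $V'=\Pi V$ and $S'=\dim V'\le\bar S$. Choose $\Pi$ independently of $W$, uniformly subject to the following condition.
\begin{itemize}
\item If $2r\le T$, then $\Pi$ is injective on a most likely value $V_0$ of $V$ given $S=r$. There is no condition if $\Pr\{S=r\}=0$.
\item If $2r=T+1$, then $\Pr\{S'<m\mid S\ge m,\Pi\}\le q^{-1/2}$.
\end{itemize}
An unrestricted $\Pi$ meets the condition with probability at least $1/4$. In the first case this is the bound on $\chi^r_r$. In the second it follows from \eqref{eq:drop0}, Markov's inequality and $q\ge q_0$. Therefore, for every value of $V$ of dimension $s$, with $d=|s-r|$,
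\begin{equation}\label{eq:drop}
 \Pr\{S'=\bar S-j\mid V\}\le16q^{-j(j+d)}\qquad(j\ge1).
\end{equation}
Write $p_s=\Pr\{S=s\}$ and $h_s=\ent_\ell(V\mid S=s)$ for the fixed letter.

By \eqref{eq:ratio}, on the event in \eqref{eq:drop} we have
\[
 \ln(n_{\bar S}/n_{S'})\le j(3+2d+2j)\ln q\le5j(j+d)\ln q .
\]
So the cases with $j(j+d)\ge2$ contribute $O(q^{-2}\ln q)$ to the expectation of this logarithm. The remaining case is $S=r$, $S'=r-1$. It contributes nothing if $2r=T+1$. Otherwise it requires $V\ne V_0$, and $\Pr\{V\ne V_0\mid S=r\}\le\min\{1,h_r\}$ because entropy is at least the negative logarithm of the largest probability. Hence
\begin{equation}\label{eq:cost}
 \E\ln\frac{n_{\bar S}}{n_{S'}}\le\frac{80\ln q}{q}\,p_r\min\{1,h_r\}+O(1/q).
\end{equation}

The first term on the right is offset by a decrease in entropy. Given $\Pi$, call a value of $V$ \emph{bad} if $S\ge r$ and $S'<r$. By \eqref{eq:drop}, a value of dimension $s\ge r$ is bad with probability at most $\epsilon_s=\min\{1,32q^{-(s-r+1)}\}$. All other values of dimension at least $r$ are mapped onto $\F^r$.

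Let $\eta(x)=-x\ln x$. Since $\eta'\ge-1$ on $(0,1]$, for fixed $\Pi$ we get
\[
 \ent_\ell(V')\le\sum_{\dim v<r}\eta(P_{\bX}(v))+\eta(\Pr\{S\ge r\})+\sum_{v\text{ bad}}\big[\eta(P_{\bX}(v))+P_{\bX}(v)\big].
\]
We have $\sum_{\dim v=s}\eta(P_{\bX}(v))=\eta(p_s)+p_sh_s$ and $\eta(p_s)+p_s\le1$. Averaging over $\Pi$ thus gives
\begin{equation}\label{eq:save}
 \ent_\ell(V'\mid\Pi)\le h(\ell)-(1-\epsilon_r)p_rh_r+\sum_{s\ge r}\epsilon_s ,
\end{equation}
and the last sum is $O(1/q)$. When $q$ exceeds an absolute constant, $80q^{-1}\ln q\le1-\epsilon_r$. For smaller $q$, the first term in \eqref{eq:cost} is itself $O(1/q)$. Adding \eqref{eq:cost} and \eqref{eq:save}, we obtain in both cases
\begin{equation}\label{eq:letter}
 \ent_\ell(V'\mid\Pi)+\E\ln(n_{\bar S}/n_{S'})\le h(\ell)+O(1/q).
\end{equation}

\emph{Step 4: the input.} Draw $(\bX,r)$ from $\mu$, and then draw $\Pi$ as above. Pad $\Pi\bX$ with zero rows to height $T$, and multiply on the left by a uniform invertible matrix. Let $Q$ be the law of the result. It is $\alpha$-type and supported on ranks at most $m$. Its output dimension is $S'$, with law $\pi$.

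By \eqref{eq:drop}, $\sum_s\Pr\{S'=s'\mid\bar S=s\}\le1+O(1/q)$ for each $s'$. Jensen's inequality gives
\[
 \ent(\bar S)-\ent(S')=\E\ln\frac{\pi_{S'}}{\bar\pi_{\bar S}}\le\ln\sum_{s'}\pi_{s'}\sum_s\Pr\{S'=s'\mid\bar S=s\}\le O(1/q).
\]
Together with Proposition~\ref{prop:form}, \eqref{eq:letter} and \eqref{eq:trunc}, this yields
\[
 I(Q)=\ent(S')+\E\ln n_{S'}-\ent(V'\mid\ell,\Pi)\ge\bar F(\mu)-O(1/q)\ge\Csd-O(1/q).
\]

Finally, let $T=2m-1$. A rank-$m$ matrix in the support of $Q$ comes from a letter with $r=m$. By the condition on $\Pi$, it has $a\ge(1-q^{-1/2})\bar a$ and $b\le\bar b+q^{-1/2}\bar a$. Also $\pi_m\le\bar\pi_m$, and $\pi_{m-1}\ge(1-O(1/q))\bar\pi_{m-1}$ by \eqref{eq:drop}. Now \eqref{eq:kkt} gives
\[
 \frac ba\le\Big(\frac1e+O(q^{-1/2})\Big)\frac{\pi_{m-1}}{\pi_m}.
\]
The implied constant does not depend on $q_0$, and $1/e<3/8$. So \eqref{eq:slack} holds when $q_0$ is large.
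\end{IEEEproof}

\section{LOCs with a Long Inaction Period}\label{sec:long}

In this section $q$ and $H$ are fixed and $T\to\infty$.

\subsection{The Two Capacities}

Let $\mathcal D$ be the set of $M\times M$ matrices $\bD$ such that $\rk(\bD H)=R$ with probability one. It contains all invertible matrices. If $\Pr\{R=M\}>0$, it contains no others.

\begin{theorem}\label{the:long}
For every $H$,
\begin{align*}
 \Css&=\E\ln\tbinom{T}{R}_q-\min_{\bD\in\mathcal D}\ent(\bD W\mid R)+O(q^{-T}),\\
 C&=\E\ln\chi^T_R-\min_{\bD\in\mathcal D}\ent(\bD H\mid\spn{H^\top})+O(q^{-T}).
\end{align*}
\end{theorem}
\begin{IEEEproof}
See \S\ref{sec:longproofs}.
\end{IEEEproof}

\noindent\textbf{Remark:} The order of the error is optimal. For a uniform invertible $H$ we have $\Css=C=\ln\sum_{s\le M}n_s$ \cite{skk}, which exceeds the main term $\ln n_M$ by $\Theta(q^{-T})$.

\begin{corollary}
Suppose $\Pr\{R=M\}>0$. Then $C-\Css=D(p_H\|\tilde p)+O(q^{-T})$, where, for $\bH$ of rank $s$ with $p_R(s)>0$,
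\[
 \tilde p(\bH)=\frac{p_{\spn{H}}(\spn{\bH})\,p_{\spn{H^\top}}(\spn{\bH^\top})}{p_R(s)\,\chi^s_s}.
\]
Thus $C-\Css\to0$ if and only if the row and column spaces of $H$ are independent given the rank, and $H$ is uniform given both.
\end{corollary}
\begin{IEEEproof}
Exactly $\chi^s_s$ matrices have given row and column spaces of dimension $s$. So $\tilde p$ is a PMF, and it equals $p_H$ precisely under the stated condition. Since $\chi^T_s=n_s\chi^s_s$, the main terms in Theorem~\ref{the:long} differ by $\E\ln\chi^R_R-\ent(H\mid\spn{H^\top})+\ent(W\mid R)$. This is $D(p_H\|\tilde p)$.
\end{IEEEproof}

\subsection{Regular LOCs}

\begin{theorem}\label{the:regular}
If $H$ is regular, then for all sufficiently large $T$,
\[
 \Csd=\E\ln\tbinom{T}{R}_q-\ent(W\mid R),\qquad0\le\Csd-\Css\le O(q^{-2T}).
\]
For every $q$ there is a regular $H$ such that the gap is zero for large odd $T$, and is of order $q^{-2T}$ for large even $T$.
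\end{theorem}
\begin{IEEEproof}
See \S\ref{sec:longproofs}, and \S\ref{sec:parity} for the last assertion.
\end{IEEEproof}

\noindent\textbf{Remark:} Let $H$ be diagonal, with independent entries that equal $0$ with probability $\varepsilon\in(0,1)$ and $1$ otherwise. This models packet loss, and $H$ is regular. Here $\ent(W\mid R)=\E\ln\binom MR$, with an ordinary binomial. In the limit, $\Css$ exceeds the left side of \eqref{eq:old} by
\[
 \E\ln\Big[\tbinom MR_q\Big/\tbinom MR\Big]\ge M(M-1)\varepsilon(1-\varepsilon)\ln q-M\ln2 .
\]
The left side here is positive for every $M\ge2$, so \cite[Theorem~5]{source} fails as stated.

\subsection{Proofs}\label{sec:longproofs}

\begin{IEEEproof}[Proof of Theorem~\ref{the:long}]
By Theorem~\ref{the:main}, we may replace $\Css$ by $\Csd$. We treat the two channels together. For $\Csd$, the output is $Z=\spn{Y}$ and its \emph{label} is $\rk Y$. For $C$, the output is $Z=Y$ and its label is $\spn{Y^\top}$.

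Let $\Lambda$ be the corresponding label of $H$. Whenever $\rk(XH)=R$, the output has label $\Lambda$. A label of rank $s$ belongs to $\Gamma_s$ outputs, where $\Gamma_s=n_s$ or $\chi^T_s$ respectively. In both cases $\ln\Gamma_s=sT\ln q+O(1)$. Denote the claimed main term by $A$, so that $A=T\E[R]\ln q+O(1)$.

For $T\ge M$, every input can be written as $\bX=\mathbf B\bD$, where $\mathbf B$ is $T\times M$ of rank $M$ and $\bD$ is $M\times M$. Fix a minimizing $\bD\in\mathcal D$ and let $\mathbf B$ be uniform. The output is then uniform given its label, and the mutual information is
\[
 \ent(\Lambda)+\E\ln\Gamma_R-\ent(Z\mid X)=\E\ln\Gamma_R-\ent(Z\mid X,\Lambda)=A .
\]

For the converse, let $K\ge1$ be a constant. To each output with a label $l$ of rank $s$, assign the mass
\[
 \nu=\big(\Pr\{\Lambda=l\}+Kq^{-T}\big)/\Gamma_s .
\]
The number of labels is bounded, so $|\nu|=1+O(Kq^{-T})$. If $\bD\in\mathcal D$, the divergence from $\nu$ of the output law of $\bX$ is at most $\ent(\Lambda)+\E\ln\Gamma_R-\ent(Z\mid X=\bX)\le A$.

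If $\bD\notin\mathcal D$, put $S=\rk(\bX H)$ and $\gamma=\Pr\{S<R\}$. Then $\gamma\ge\gamma_0$, where $\gamma_0$ is the least positive value of $p_H$. Also $\E[S]\le\E[R]-\gamma$. Use the first summand in $\nu$ when $S=R$, and the second when $S<R$. The divergence is then at most
\[
 \E\ln\Gamma_S+\ent(\Lambda)+\gamma(T\ln q-\ln K)\le A+O(1)-\gamma_0\ln K .
\]
The $O(1)$ term does not depend on $K$, so this is at most $A$ for a large constant $K$. Now apply \eqref{eq:dual}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{the:regular}]
Put $A=\E\ln n_R-\ent(W\mid R)$, and let $\nu(V)=p_R(s)/n_s$ for $\dim V=s\le M$. This is the output of the uniform input on matrices of rank $M$, and each such matrix has $D(P_{\bX}\|\nu)=A$. A matrix of smaller rank has
\[
 D(P_{\bX}\|\nu)\le T\big(\E[R]-p_R(M)\big)\ln q+O(1)<A
\]
for large $T$. Hence $\Csd=A$ and $\nu^*=\nu$.

Start with $z_{\bX}=1/\chi^M_M$ for all $\bX$ of rank $M$, grouped by column space. Each group sums to one, and the load $\sum z_{\bX}P_{\bX}(V)$ equals $n_M\nu(V)$. We round $z$ as in \cite{bf}.

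Suppose that $f>0$ coordinates are fractional. They lie in at most $f/2$ groups. Fewer than $f/2$ subspaces $V$ have $\sum_{\bX\text{ fractional}}P_{\bX}(V)>2$. So we can move the fractional coordinates, preserving the group sums and the loads of these $V$, until another coordinate is frozen at $0$ or $1$. Repeat until no fractional coordinate remains. Once a load is no longer preserved, it changes by at most $2$ in total.

The PMF $p=z/n_M$ is simple and has $\Delta(p)=0$. We have $P_p(V)=\nu(V)$ when $\dim V=M$, and $|P_p(V)-\nu(V)|\le2/n_M$ otherwise. By \eqref{eq:gap},
\[
 \Csd-\Css\le\sum_V\frac{(P_p(V)-\nu(V))^2}{\nu(V)}\le\sum_{s<M}\frac{4n_s^2}{p_R(s)n_M^2}=O(q^{-2T}).
\]
\end{IEEEproof}

\section{Examples with a Positive Gap}\label{sec:ex}

\subsection{Dependence on the Parity of $T$}\label{sec:parity}

Let $M=N=2$, and let $H$ be uniform on $\{0,\operatorname{diag}(1,0),\mathbf I\}$. Put $\lambda=n_2/n_1=(q^{T-1}-1)/(q^2-1)$, and take $T$ large. By the preceding proof, $\nu^*$ has the value $\nu_s=1/(3n_s)$ on subspaces of dimension $s\le2$. Matrices of rank $2$ have zero deficit. The others have deficit at least $\frac13\ln\lambda-\ln3\ge1$.

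If $T$ is odd, then $\lambda$ is an integer. The incidence graph of one- and two-dimensional subspaces is biregular. By Hall's theorem, we can choose a one-dimensional subspace of each two-dimensional $U$ so that each is chosen exactly $\lambda$ times. Give $U$ a basis whose first vector spans the chosen subspace. The uniform input on these bases is simple and has output $\nu^*$, so $\Css=\Csd$.

If $T$ is even, then $\lambda$ has fractional part $1/(q+1)$. Let $p$ be a simple PMF. For $\dim V=1$, let $k_V$ be the number of rank-$2$ matrices in its support whose first column spans $V$. Write $P_p(V)/\nu_1=\sigma_V+\beta_V$, where $\sigma_V$ is the contribution of these matrices. Then $\Delta(p)\ge\nu_1\sum_V\beta_V$.

On the $k_V$ column spaces of these matrices, the ratios $P_p(U)/\nu_2$ sum to $\lambda\sigma_V$. Use \eqref{eq:gap}, the convexity of $\phi$, and the inequality $\phi(x)\ge(\sqrt x-1)^2$. They give
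\begin{align*}
 \Csd-I(p)&\ge\nu_1\sum_V\Big[\big(\sqrt{k_V/\lambda}-\sqrt{\sigma_V}\big)^2+\beta_V+\big(\sqrt{\sigma_V+\beta_V}-1\big)^2\Big]\\
 &\ge\frac19\min_{k\in\mathbb Z_{\ge0}}\big(1-\sqrt{k/\lambda}\big)^2 .
\end{align*}
The second step uses $\beta\ge(\sqrt{\sigma+\beta}-\sqrt\sigma)^2$ and the Cauchy--Schwarz inequality. The last expression is $\Omega(\lambda^{-2})=\Omega(q^{-2T})$. This completes the proof of Theorem~\ref{the:regular}.

\subsection{Proof of Theorem~\ref{the:sharp}}\label{sec:worst}

The previous example has a positive gap for every $q$, so we may assume that $q$ is large. We construct a channel for which an optimal input would need about $3.5$ matrices of a certain kind for each output of dimension $T/2-1$.

Let $\epsilon=7/(2q)$, $T=2r$ and $M=r+1$, where $r\ge2$ is chosen below. Fix a hyperplane $W_0$ of $\F^M$ and a nonzero $v_0\in W_0$. With probability $1-\epsilon$, let $W=W_0$. Otherwise let $W$ be uniform among the $q^r$ hyperplanes that do not contain $v_0$. Let $H$ be an $M\times r$ matrix with column space $W$.

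A matrix $\bX$ of rank $r$ has a one-dimensional kernel $\spn{v}$. We distinguish two kinds of such matrices.
\begin{itemize}
\item \emph{First kind:} $v\notin W_0$. The output is $\spn{\bX}$ with probability $1-\epsilon/q$. Otherwise it is uniform among $q^{r-1}$ subspaces of dimension $r-1$.
\item \emph{Second kind:} $\spn{v}=\spn{v_0}$. The output is $\spn{\bX}$ with probability $\epsilon$. Otherwise it is the $(r-1)$-dimensional subspace $\bX W_0$.
\end{itemize}
Let $Q$ be an $\alpha$-type input that uses each kind with probability $1/2$. Its output has values $\nu_r$ and $\nu_{r-1}$ on subspaces of dimensions $r$ and $r-1$. Each of these dimensions has total probability $\frac12+O(1/q)$. Since $n_r/n_{r-1}=q+(q-1)/(q^r-1)$, the ratio $\rho=\nu_{r-1}/\nu_r$ is $q+O(1)$.

Extend $\nu$ by giving mass $\nu_{r-1}$ to each subspace of smaller dimension. Then $|\nu|=1+O(q^{-3})$ by \eqref{eq:tail}. Put
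\[
 d(\bX)=D(P_{\bX}\|\nu)+\ln\nu_{r-1}=\Pr\{\dim\bX W=r\}\ln\rho-\ent(\bX W).
\]
With $h_2$ the binary entropy, its values on the two kinds are
\begin{align*}
 d_1&=(1-\epsilon/q)\ln\rho-h_2(\epsilon/q)-(\epsilon/q)(r-1)\ln q,\\
 d_2&=\epsilon\ln\rho-h_2(\epsilon)=\epsilon(\ln3.5-1)+O(q^{-2})\in[0.8/q,\,1/q].
\end{align*}
The difference $d_1-d_2$ is positive at $r=2$ and tends to $-\infty$ as $r$ grows. It changes by $O(q^{-2}\ln q)$ when $r$ increases by one. Choose $r$ with $|d_1-d_2|=O(q^{-2}\ln q)$. Then $(\epsilon/q)(r-1)\ln q=\ln q+o(1)$.

Matrices of rank less than $r$ have $d\le0$. Call all remaining matrices, other than the two kinds, \emph{poor}. A poor matrix of rank $r$ has $v\in W_0\setminus\spn{v_0}$, so $d\le\epsilon\ln\rho-(\epsilon/q)(r-1)\ln q\le-1$. A matrix of rank $r+1$ has $d\le\ln\rho-\epsilon r\ln q\le-1$.

Let $p$ be a simple PMF. Let $p_{\rm low}$ and $p_{\rm poor}$ be its weights on ranks below $r$ and on poor matrices. Since $\Csd\ge I(Q)=\frac12(d_1+d_2)-\ln\nu_{r-1}$, the identity in \eqref{eq:dual} gives
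\[
 \Csd-I(p)\ge G-O(q^{-2}\ln q),\qquad G=\frac{0.8}{q}\,p_{\rm low}+p_{\rm poor}+D_\phi(P_p\|\nu).
\]
It remains to show that $G>\theta/q$ for a small absolute constant $\theta>0$. Suppose that $G\le\theta/q$.

Write $P_p=P_2+P'$, where $P_2$ comes from the matrices of the second kind. For $\dim V=r-1$, let $\mathcal U_V$ be the set of subspaces that carry a matrix $\bX$ of the second kind with $\bX W_0=V$. Because $p$ is simple, these sets are disjoint, and only matrices of rank $r+1$ contribute to $P'$ on them. Hence
\[
 \sum_V\sum_{U\in\mathcal U_V}P'(U)\le\theta/q,\qquad\sum_VP'(V)\le p_{\rm low}+p_{\rm poor}+\epsilon/q=O(\theta+q^{-2}).
\]
Define $\psi=\phi(P_p/\nu)+P'/\nu$ on subspaces. We have $1/\nu_r=O(qn_{r-1})$ and $1/\nu_{r-1}=O(n_{r-1})$. Averaging over the $n_{r-1}$ choices of $V$, we find one with
\[
 \psi(V)+\sum_{U\in\mathcal U_V}\psi(U)=O(\theta+q^{-2}).
\]
For small $\theta$ and large $q$, it follows that $P_2/\nu$ lies in $[0.95,1.05]$ at $V$ and at every $U\in\mathcal U_V$. On the other hand, the output law of the second kind gives
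\[
 \sum_{U\in\mathcal U_V}\frac{P_2(U)}{\nu_r}=\frac{\epsilon\rho}{1-\epsilon}\cdot\frac{P_2(V)}{\nu_{r-1}}\in[3.3,\,3.7],
\]
because $\epsilon\rho/(1-\epsilon)\to3.5$. The left side is at most $3.15$ if $|\mathcal U_V|\le3$, and at least $3.8$ if $|\mathcal U_V|\ge4$. This contradiction proves the theorem. \hfill\IEEEQED

\section{Concluding Remarks}\label{sec:con}

Once the receiver is restricted to subspaces, restricting the transmitter as well costs $O(1/q)$ per channel use, uniformly over all LOCs. The non-concave problem defining $\Css$ can thus be replaced by the concave program \eqref{eq:program}, with an error of optimal order. For long packets, the loss from using subspaces is governed by the dependence structure of $H$.

We have not obtained an exact expression for $\Css$. The example in \S\ref{sec:parity} shows that such an expression must reflect divisibility properties of Gaussian binomials. Our constant $c$ is large, and we have made no attempt to optimize it. We also do not know whether the exponent $T-2M+1$ in Theorem~\ref{the:main} is the best that holds uniformly in $H$ when $T>2M$.

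\end{document}
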